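\documentclass[leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\gamma}
\newcommand{\gp}{\gamma_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\title{Rank-one factorization of positive nuclear operators and type $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

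\begin{document}
\maketitle

\begin{abstract}
The problem of Feichtinger, Heil, and Larson asks, for $X=\ell_1$, whether every positive nuclear operator $X^*\to X$ is a sum $\sum_k x_k\otimes x_k$ with $\sum_k\norm{x_k}^2<\infty$. Balan and Jiang, using a theorem of Bandeira, Mixon, and Steinerberger, showed that the answer is no. We identify the geometric obstruction. For every real Banach space $X$ that is not near-Hilbert, the answer is yes if and only if $X$ has type $2$. Here near-Hilbert means that the $n$-dimensional subspaces of $X$ are $n^{o(1)}$-isomorphic to Euclidean space, and we show that the equivalence fails at every such subpolynomial rate. In an arbitrary space, a positive answer forces weak type $2$. In finite dimensions, the optimal factorization constant of every norm is polynomially equivalent to its type $2$ constant, up to logarithmic factors. We also give an explicit counterexample to the original problem.
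\end{abstract}

\section{Introduction}

This paper concerns a question raised by Feichtinger in 2004 and recast by Heil and Larson \cite{HL}. Is every positive-semidefinite matrix with absolutely summable entries of the form $\sum_k x_k\otimes x_k$ with $\sum_k\norm{x_k}_1^2<\infty$? Through a Wilson basis, this is a question about positive operators whose kernels lie in the Feichtinger algebra. The eigendecomposition need not work \cite{BOP}, and Balan and Jiang \cite{BJ} proved that in general no decomposition does.

The question makes sense in any real Banach space $X$. For $x,y\in X$, let $x\otimes y:X^*\to X$ be the operator $\phi\mapsto\phi(x)y$. For $A:X^*\to X$, set
\[
\g(A)=\inf\Big\{\sum_k\norm{x_k}\norm{y_k}: A=\sum_k x_k\otimes y_k\Big\},\qquad
\gp(A)=\inf\Big\{\sum_k\norm{x_k}^2: A=\sum_k x_k\otimes x_k\Big\},
\]
where $x_k,y_k\in X$ and $\inf\varnothing=\infty$. We call $A$ \emph{positive} if the form $A(\phi,\psi)=\psi(A\phi)$ is symmetric and positive-semidefinite. Let $\Gamma(X)$ be the cone of positive $A$ with $\g(A)<\infty$, and let $\Gamma_+(X)\subset\Gamma(X)$ be the cone on which $\gp$ is finite. For $X=\ell_1$ one has $\g(A)=\norm{A}_{1,1}=\sum_{k,l}|A_{kl}|$, so the original question is whether $\Gamma(\ell_1)=\Gamma_+(\ell_1)$.

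\begin{problem}\label{prob:1}
For which Banach spaces $X$ is $\Gamma(X)=\Gamma_+(X)$?
\end{problem}

There is also a quantitative version.

\begin{problem}\label{prob:2}
Which geometric parameter of $X$ controls
\[
C(X):=\sup\Big\{\frac{\gp(A)}{\g(A)}: A\in\Gamma(X)\setminus\{0\}\text{ has finite rank}\Big\}\,?
\]
\end{problem}

The constant $C(\ell_1^n)$ was studied in \cite{BORWZ,BJ}. Bandeira, Mixon, and Steinerberger \cite{BMS} proved $C(\ell_1^n)\ge c\sqrt n$, and the counterexample of \cite{BJ} rests on this bound.

Problem \ref{prob:1} also has a probabilistic meaning, since $\Gamma_+(X)$ is the set of covariances of square-integrable random vectors in $X$ (Proposition \ref{prop:measure}). Linde, Tarieladze, and Chobanyan \cite{LTC} showed that every positive nuclear operator is a \emph{Gaussian} covariance if and only if $X$ has type $2$. So type $2$ is sufficient in Problem \ref{prob:1}. Their theorem gives no necessary condition, however. The operators $\sum_k x_k\otimes x_k$ that witness a failure of type $2$ already belong to $\Gamma_+(X)$.

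\subsection{Main results and organization}

A space is \emph{near-Hilbert} if it has type $p$ for all $p<2$ and cotype $q$ for all $q>2$. Equivalently, $d_n(X)=n^{o(1)}$, where $d_n(X)$ is the supremum of the Banach--Mazur distances from $n$-dimensional subspaces of $X$ to $\ell_2^n$. Our main result, Theorem \ref{thm:main}, solves Problem \ref{prob:1} for all other spaces: \emph{if $X$ is not near-Hilbert, then}
\begin{equation}\label{eq:main}
\Gamma(X)=\Gamma_+(X)\iff C(X)<\infty\iff X\text{ has type }2 .
\end{equation}
No basis, lattice structure, or approximation property is assumed. In probabilistic terms, if every positive nuclear operator on such a space is the covariance of some square-integrable vector, then every one is the covariance of a Gaussian vector. It also follows that an arbitrary space $X$ has type $2$ if and only if $\Gamma(X\oplus\ell_4)=\Gamma_+(X\oplus\ell_4)$.

In Theorem \ref{thm:example}, we show that the hypothesis in \eqref{eq:main} is sharp. For any sequence $\alpha_n\to0$ in $(0,1/4]$, there is a space $X$ without type $2$ such that $d_n(X)\ge n^{\alpha_n}$ and $\Gamma(X)=\Gamma_+(X)$. On the other hand, $\Gamma(X)=\Gamma_+(X)$ always implies weak type $2$ (Theorem \ref{thm:weak}).

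In Theorem \ref{thm:finite} and Corollary \ref{cor:finite}, we address Problem \ref{prob:2}. Every $n$-dimensional normed space $E$ satisfies
\[
\frac{c\,T_2(E)}{\log^3(2n)}\le C(E)\le T_2(E)^2,
\]
where $T_2$ is the type $2$ constant. Since $T_2(\ell_1^n)$ is of order $\sqrt n$, this extends the bound of \cite{BMS} to all norms, up to logarithms. Before that, Proposition \ref{prop:explicit} gives an explicit element of $\Gamma(\ell_1)\setminus\Gamma_+(\ell_1)$. Finding one was left open in \cite{BJ}.

The closest methods come from work on the converse of Maurey's extension theorem \cite{Maurey}. Milman and Pisier \cite{MiP} deduced weak type $2$ from the extension property. Casazza and Nielsen \cite{CN} obtained type $2$ under additional structure by working with a graph in $X\oplus L_2$, a device that goes back to \cite{LiT71}. We use graphs in $X\oplus\ell_q$. The main new difficulty is that $\g$ is not monotone on positive operators, so it can grow when $\sum_k x_k\otimes x_k$ is compressed to a subspace. We overcome this by applying the hypothesis twice: once to show that a random compression has small nuclear norm, and once to decompose that compression.

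Section \ref{sect:norms} collects basic facts, Section \ref{sect:finite} treats the finite-dimensional problem, and Section \ref{sect:infinite} treats the infinite-dimensional one.

\subsection*{Notations}

\paragraph{Banach spaces} Scalars are real and subspaces are closed. We write $B_X$ for the unit ball, $|\cdot|$ for the Euclidean norm, $(e_i)$ for the standard basis, and $P_H$ for the orthogonal projection onto $H$. A space is $D$-Euclidean if it is $D$-isomorphic to a Hilbert space.

\paragraph{Random vectors} The $g_i$ are independent standard Gaussians, $g=(g_i)$, and the $\eps_i$ are independent uniform signs. The covariance of $\eta$ is $\E\,\eta\otimes\eta$. A random vector in $\R^n$ is \emph{isotropic} if its covariance is $I$.

\paragraph{Operators} For $u:\ell_2^n\to X$ and $v:X\to\ell_2^n$, let
\[
\ell(u)=(\E\norm{ug}^2)^{1/2},\qquad \ell^*(v)=\sup\{\tr(vu):\ell(u)\le1\}.
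\]
We have $\norm u\le\ell(u)$, $\norm v\le\ell^*(v)$, and $\ell(uS)\le\ell(u)\norm S$. For $u:\ell_2\to X$, $\ell(u)$ is the supremum over finite-dimensional restrictions. The approximation numbers are $a_k(T)=\inf\{\norm{T-R}:\operatorname{rank}R<k\}$. For matrices they are the singular values $s_k$. The $2$-summing norm is $\pi_2$.

\paragraph{Type and cotype} $T_2(X)$ is the least constant with $\ell(u)^2\le T_2(X)^2\sum_i\norm{ue_i}^2$ for all $u$. The weak type $2$ constant $w(X)$ is the least constant with
\[
\sqrt k\,a_k(v)\le w(X)\,\ell^*(v)\quad\text{for all $k,n$ and }v:X\to\ell_2^n .
\]
It is the supremum of $w(E)$ over finite-dimensional $E\subset X$, and its finiteness is preserved by finite direct sums. We write $p_X$ for the supremum of the types of $X$, $q_X$ for the infimum of its cotypes, and $K(X)$ for the Gaussian $K$-convexity constant. See \cite{PisierBook} for background.

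\section{The functionals $\g$ and $\gp$}\label{sect:norms}

\subsection{Basic estimates}

\begin{lemma}\label{lem:basic}
Let $X$ be a Banach space.
\begin{enumerate}[(A)]
\item If $A=\sum_kx_k\otimes x_k$, then each $x_k$ lies in the closure of the range of $A$. Consequently, $C(E)\le D^2C(X)$ whenever $E$ is $D$-isomorphic to a subspace of $X$.
\item If $u:\ell_2^n\to X$ and $\gp(uu^*)<b^2$, there is an isotropic $\eta$ with $\norm{u\eta}\le b$ everywhere.
\item If $A\in\Gamma(X)$ and $\g(A)<b^2$, then $A=uu^*$ with $u=u_0S$, where $S$ is a contraction on $\ell_2$ and $u_0:\ell_2\to X$ satisfies $\sum_k\norm{u_0e_k}^2<b^2$. In particular, $\pi_2(u^*)\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (A), if $\phi$ vanishes on the range of $A$, then $\sum_k\phi(x_k)^2=A(\phi,\phi)=0$. Thus enlarging the ambient space leaves $\gp$ unchanged, while it can only decrease $\g$.

For (B), take $uu^*=\sum_kx_k\otimes x_k$ with $\sum_k\norm{x_k}^2<b^2$. By (A), $x_k=uf_k$ with $f_k\perp\ker u$. After appending an orthonormal basis of $\ker u$, we have $\sum_kf_k\otimes f_k=I$. Choose $p_k>0$ with $\sum_kp_k=1$ and $p_k\ge\norm{uf_k}^2/b^2$, and let $\eta=f_k/\sqrt{p_k}$ with probability $p_k$.

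For (C), write $A=\sum_kx_k\otimes y_k$ with $\norm{x_k}=\norm{y_k}$ and $\sum_k\norm{x_k}^2<b^2$. Set $u_0e_k=(x_k+y_k)/2$. Then
\[
0\le A(\phi,\phi)=\sum_k\phi(x_k)\phi(y_k)\le|u_0^*\phi|^2 .
\]
Hence $A=u_0Ru_0^*$ for some $0\le R\le I$, and we take $S=R^{1/2}$.
\end{proof}

The next formula was proved for $\ell_1^n$ in \cite{BJ}.

\begin{proposition}\label{prop:measure}
$\gp(A)=\inf\{\E\norm\eta^2:\eta\in L_2(X),\ \E\,\eta\otimes\eta=A\}$. In particular, $\gp(uu^*)\le\ell(u)^2$ for $u:\ell_2^n\to X$.
\end{proposition}

\begin{proof}
A series $\sum_kx_k\otimes x_k$ gives a random vector of the same cost, equal to $x_k/\sqrt{p_k}$ with probability $p_k$. Conversely, given $\eta$ and $\delta>0$, choose increasing finite $\sigma$-algebras whose conditional expectations $\eta_j$ satisfy $\norm{\eta-\eta_j}_{L_2}\le2^{-j}\delta$ for $j\ge0$. The martingale differences $d_0=\eta_0$ and $d_j=\eta_j-\eta_{j-1}$ are simple functions, and $A=\sum_j\E\,d_j\otimes d_j$ by orthogonality. So $\gp(A)\le\sum_j\E\norm{d_j}^2\le\E\norm\eta^2+3\delta^2$.
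\end{proof}

\begin{proposition}[cf.\ \cite{LTC}]\label{prop:type2}
If $X$ has type $2$, then $\gp(A)\le T_2(X)^2\g(A)$ for all $A\in\Gamma(X)$.
\end{proposition}

\begin{proof}
Use the notation of Lemma \ref{lem:basic}(C). The series $\sum_kg_ku_0e_k$ converges in $L_2(X)$, with norm at most $T_2(X)b$. By the ideal property of Gaussian sums, the same holds for $\sum_kg_ku_0Se_k$. This vector has covariance $A$, so Proposition \ref{prop:measure} applies.
\end{proof}

\subsection{An explicit counterexample in $\ell_1$}

\begin{proposition}\label{prop:explicit}
Let $A_d$ be the matrix indexed by $\{-1,1\}^d$ with entries $A_d(s,t)=4^{-d}\ip{s,t}$. Then $\norm{A_d}_{1,1}\le\sqrt d$ and $\gp(A_d)\ge d/3$. Consequently,
\[
A=\bigoplus_{d\ge1}d^{-2}A_d\in\Gamma(\ell_1)\setminus\Gamma_+(\ell_1).
\]
\end{proposition}

\begin{proof}
For independent uniform $s,t$, we have $\norm{A_d}_{1,1}=\E|\ip{s,t}|\le\sqrt d$. Next, $A_d=uu^*$ with $(uy)(s)=2^{-d}\ip{y,s}$. Khintchine's inequality gives $\norm{uy}_1^2\ge|y|^2/3$. Every decomposition of $A_d$ has the form $x_k=uf_k$ with $\sum_kf_k\otimes f_k=I$, so it costs at least $d/3$.

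It follows that $\norm A_{1,1}\le\sum_dd^{-3/2}<\infty$. Restricting a decomposition of $A$ to the diagonal blocks, as in \cite{BJ}, gives $\gp(A)\ge\sum_dd^{-2}\gp(A_d)=\infty$.
\end{proof}

The same proof excludes decompositions with complex vectors.

\section{The finite-dimensional problem}\label{sect:finite}

In this section, $c$ and the constants implicit in $\lesssim$ are absolute.

\begin{theorem}\label{thm:finite}
Every finite-dimensional normed space $E$ satisfies $w(E)\lesssim K(E)^2\,C(E)$.
\end{theorem}

As in \cite{BMS}, the test operator is a random perturbation of the identity. We rely on two classical results and a lemma.

\begin{theorem}[Pisier \cite{Pisier82}, {\cite[Chapters 2 and 3]{PisierBook}}]\label{thm:K}
For $v:X\to\ell_2^n$, one has $\ell(v^*)\le K(X)\ell^*(v)$. The constant $K$ does not increase on passing to subspaces. It is finite if $X$ does not contain the spaces $\ell_1^n$ uniformly, and $K(E)\lesssim\log(2\dim E)$.
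\end{theorem}

\begin{theorem}[Low $M^*$-estimate \cite{PT}, {\cite[Section 9.4]{Ver}}]\label{thm:lowM}
Let $m$ be even, let $z:E\to\ell_2^m$, and let $G\subset\ell_2^m$ be a uniformly random subspace of dimension $m/2$. With probability at least $3/4$,
\[
|zx|\lesssim m^{-1/2}\ell(z^*)\norm x\quad\text{for all $x\in E$ with }zx\in G .
\]
\end{theorem}

\begin{lemma}\label{lem:singular}
Let $u:\ell_2^k\to E$ satisfy $\norm{ue_i}\le1$ for all $i$. Then
\begin{equation}\label{eq:singular}
s_j(zu)\le 2w(E)\,\ell^*(z)\sqrt k/j\quad\text{for all }z:E\to\ell_2^k\text{ and }j\le k,
\end{equation}
and
\begin{equation}\label{eq:logtype}
\ell(u)\le2w(E)\sqrt k\,\log(ek).
\end{equation}
\end{lemma}

\begin{proof}
Let $i=\lceil j/2\rceil$, and choose $R$ of rank less than $i$ with $\norm{z-R}=a_i(z)$. The Hilbert--Schmidt norm of $(z-R)u$ is at most $a_i(z)\sqrt k$. Therefore
\[
s_j(zu)\le s_{2i-1}(zu)\le s_i((z-R)u)\le a_i(z)\sqrt{k/i}\le w(E)\ell^*(z)\sqrt k/i .
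\]
This proves \eqref{eq:singular}. Summing over $j$ bounds $\tr(zu)$, and \eqref{eq:logtype} follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Write $w=w(E)\ge1$ and $K=K(E)$. Choose $v$ and $k$ with $\ell^*(v)=1$ and $a_k(v)\ge a:=w/(2\sqrt k)$. Since $a\le\norm v\le1$, we have $w\le2\sqrt k$, so we may assume $k\ge16$.

Choose $x_1,\dots,x_k\in B_E$ successively with $\dist(vx_i,\spn\{vx_l:l<i\})\ge a$, and set $ue_i=x_i$. Composing $v$ with the projection onto the span of the $vx_i$, we obtain
\[
v:E\to\ell_2^k,\qquad\ell^*(v)\le1,\qquad|\det(vu)|\ge a^k .
\]

\emph{Step 1: $vu$ is large on a subspace.} By \eqref{eq:singular}, $s_j(vu)\le4ak/j$. Let $h=\lceil k/2\rceil$. Since $\prod_{j<h}(4k/j)\le(4k)^k/k!\le(4e)^k$, the determinant bound gives $(s_h(vu)/a)^{k-h+1}\ge(4e)^{-k}$. Hence
\begin{equation}\label{eq:sh}
s_h(vu)\ge(4e)^{-2}a .
\end{equation}
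Let $H_1$ be the span of the first $h$ right singular vectors of $vu$.

\emph{Step 2: $\ell(u)$ is small on a further subspace.} Consider the compact convex set
\[
\mathcal D=\{D:0\le D\le P_{H_1},\ \tr D\ge h/2\}.
\]
Given $z:E\to\ell_2^k$ with $\ell^*(z)\le1$, let $D$ be the projection onto the vectors of $H_1$ orthogonal to the first $\lfloor h/2\rfloor$ right singular vectors of $zu$. Then $D\in\mathcal D$, and \eqref{eq:singular} gives
\[
\tr(zuD)\le h\,s_{\lfloor h/2\rfloor+1}(zu)\le4w\sqrt k .
\]
By the minimax theorem, a single $D\in\mathcal D$ satisfies $\ell(uD)\le4w\sqrt k$. At least $h/4$ eigenvalues of this $D$ are at least $1/4$. So there is a subspace $H\subset H_1$ of even dimension $m\ge k/16$ with
\begin{equation}\label{eq:H}
\ell(u|_H)\le16w\sqrt k .
\end{equation}
From now on, let $z=P_H(vu)^{-1}v:E\to H$. Then $zu=P_H$. By \eqref{eq:sh} and Theorem \ref{thm:K}, $\ell(z^*)\lesssim K\sqrt k/w$.

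\emph{Step 3: the test operator.} Let $G\subset H$ be a uniformly random subspace of dimension $m/2$, and set
\[
U=2P_G-P_H,\qquad A=u(I+U)u^*\in\Gamma(E).
\]
For a unit vector $y\in H$, rotation invariance gives $Uy=\alpha y+\beta\theta$, where $|\beta|\le1$ and $\theta$ is uniform on the unit sphere of $H\cap y^\perp$. Here $\alpha=2|P_Gy|^2-1$, so $\E\alpha^2=2/(m+2)$. Thus \eqref{eq:H} gives $\E\norm{uUy}\lesssim m^{-1/2}\ell(u|_H)\lesssim w$. Since $A=\sum_ix_i\otimes(x_i+uUP_He_i)$, we get $\E\,\g(A)\lesssim kw$.

By Markov's inequality and Theorem \ref{thm:lowM}, we can fix $G$ so that
\[
\g(A)\lesssim kw\qquad\text{and}\qquad|zx|\lesssim\frac Kw\norm x\ \text{ whenever }zx\in G .
\]
Suppose $A=\sum_ly_l\otimes y_l$. Then $\sum_lzy_l\otimes zy_l=zAz^*=2P_G$. So $zy_l\in G$ for all $l$, and $\sum_l|zy_l|^2=m$. It follows that $\gp(A)\gtrsim kw^2/K^2$, and hence $C(E)\gtrsim w/K^2$.
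\end{proof}

\begin{corollary}\label{cor:finite}
If $\dim E=n$, then $c\,T_2(E)/\log^3(2n)\le C(E)\le T_2(E)^2$.
\end{corollary}

\begin{proof}
The upper bound is Proposition \ref{prop:type2}. For the lower bound, by Theorems \ref{thm:finite} and \ref{thm:K} it suffices to show $T_2(E)\lesssim w(E)\log(2n)$.

The type $2$ inequality for $x_1,\dots,x_N$ depends only on $\sum_ix_i\otimes x_i$ and $\sum_i\norm{x_i}^2$. By Carath\'eodory's theorem we may assume $N\le n^2+1$, and by scaling that $\sum_i\norm{x_i}^2=N$. Replace each $x_i\ne0$ by $m_i=\lceil\norm{x_i}^2\rceil$ copies of $x_i/\sqrt{m_i}$. This gives at most $2N$ vectors in $B_E$ with the same covariance, and \eqref{eq:logtype} applies.
\end{proof}

\section{The infinite-dimensional problem}\label{sect:infinite}

We can now state the main results.

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space that is not near-Hilbert. The following are equivalent.
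\begin{enumerate}[(A)]
\item $\Gamma(X)=\Gamma_+(X)$.
\item Every $A\in\Gamma(X)$ is the covariance of some $\eta\in L_2(X)$.
\item $C(X)<\infty$.
\item $X$ has type $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:weak}
Let $X$ be any Banach space with $\Gamma(X)=\Gamma_+(X)$ or $C(X)<\infty$. Then $X$ is $K$-convex and has weak type $2$.
\end{theorem}

\subsection{Reduction to a uniform estimate}

The following is the usual gliding-hump argument.

\begin{lemma}\label{lem:local}
If $\Gamma(X)=\Gamma_+(X)$, then $C(X_0)<\infty$ for some subspace $X_0$ of finite codimension.
\end{lemma}

\begin{proof}
Suppose not. We choose inductively finite-codimensional subspaces $X_1\supset X_2\supset\cdots$ and positive finite-rank operators $A_j$, with ranges $E_j\subset X_j$, such that $\g(A_j)\le2^{-j}$, $\gp(A_j)\ge j$, and
\[
\norm x\le2\norm{x+y}\quad\text{for }x\in E_1+\dots+E_j,\ y\in X_{j+1}.
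\]
The last condition is met by intersecting $X_j$ with the kernels of finitely many functionals that $2$-norm $E_1+\dots+E_j$.

Let $F$ be the closed span of the $E_j$. The natural projections $Q_j:F\to E_j$ have norm at most $4$. The operator $A=\sum_jA_j$ belongs to $\Gamma(X)$, so $A=\sum_kx_k\otimes x_k$ with $\sum_k\norm{x_k}^2<\infty$. By Lemma \ref{lem:basic}(A), each $x_k$ lies in $F$. Hence $A_j=\sum_kQ_jx_k\otimes Q_jx_k$, and $j\le16\sum_k\norm{x_k}^2$ for every $j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Both conclusions pass from a finite-codimensional subspace to the whole space. So by Lemma \ref{lem:local} we may assume $C(X)<\infty$. By Lemma \ref{lem:basic}(A) and Proposition \ref{prop:explicit}, $X$ does not contain the spaces $\ell_1^n$ uniformly. Hence $K(X)<\infty$. Theorem \ref{thm:finite} then bounds $w(E)$ by a multiple of $K(X)^2C(X)$ for all finite-dimensional $E\subset X$.
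\end{proof}

\subsection{From weak type $2$ to type $2$}\label{sect:type2}

We use two more classical theorems.

\begin{theorem}[Maurey--Pisier \cite{MaP}]\label{thm:MP}
An infinite-dimensional Banach space $X$ contains $2$-isomorphic copies of $\ell_{p_X}^n$ and of $\ell_{q_X}^n$ for every $n$.
\end{theorem}

\begin{theorem}[Maurey, Pietsch; see {\cite[Theorem 11.14 and Chapter 2]{DJT}}]\label{thm:Pietsch}
Let $W$ be a Banach space of cotype $s$, and let $s<r<\infty$. There is a constant $c_0$ such that every $\Theta:\ell_\infty^n\to W$ admits a probability vector $\mu$ with
\[
\norm{\Theta y}\le c_0\norm\Theta\Big(\sum_i\mu_i|y_i|^r\Big)^{1/r}\quad\text{for all }y\in\R^n .
\]
\end{theorem}

In the next three lemmas, $X$ is a space with $C(X)<\infty$ that is not near-Hilbert, and \emph{the constants implicit in $\lesssim$ depend only on $X$}. By Theorem \ref{thm:weak}, $K(X)$ and $w(X)$ are finite. By \eqref{eq:logtype}, $X$ does not contain the spaces $\ell_p^n$ uniformly for any $p<2$. In particular, it does not contain the spaces $\ell_\infty^n$ uniformly. So $p_X=2$, and since $X$ is not near-Hilbert,
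\[
q:=q_X\in(2,\infty).
\]

Let $E\subset X$ be finite-dimensional. Nuclear norms of operators into $E$ will be computed in $E$. Choose a finite-codimensional $X'\subset X$ with $\norm x\le2\norm{x+y}$ for $x\in E$ and $y\in X'$. Since $q_{X'}=q$, Theorem \ref{thm:MP} shows that $E\oplus_2\ell_q^n$ is $11$-isomorphic to a subspace of $X$. Therefore
\begin{equation}\label{eq:sum}
C(E\oplus_2\ell_q^n)\lesssim1\quad\text{for all $E$ and $n$.}
\end{equation}

The first lemma produces decompositions that are cheap in $E$ and whose coordinates have bounded $q$-th moment on average.

\begin{lemma}\label{lem:flat}
Let $u:\ell_2^n\to E$ and $0<a\le L$ satisfy $\g(uu^*)\le a^2$ and $\ell(u)\le L$. For every probability vector $\lambda$, there is an isotropic $\xi$ in $\R^n$ with
\[
\E\norm{u\xi}\lesssim a\log(eL/a)\qquad\text{and}\qquad\sum_i\lambda_i\E|\xi_i|^q\lesssim1 .
\]
\end{lemma}

\begin{proof}
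Define $J:\ell_2^n\to\ell_q^n$ by $Jy=(\lambda_i^{1/q}y_i)_i$, so that $\ell(J)\le\sqrt q$. Let $t=a^2/L\le a$, and set
\[
\tilde u=(u,tJ):\ell_2^n\to E\oplus_2\ell_q^n .
\]
The four blocks of $\tilde u\tilde u^*$ are $uu^*$, $t\,\E\,ug\otimes Jg$, its transpose, and $t^2\,\E\,Jg\otimes Jg$. Hence
\[
\g(\tilde u\tilde u^*)\le a^2+2tL\sqrt q+t^2q\lesssim a^2 .
\]
By \eqref{eq:sum} and Lemma \ref{lem:basic}(B), there is an isotropic $\eta$ such that, everywhere,
\[
\norm{u\eta}\lesssim a\qquad\text{and}\qquad\norm{J\eta}_q\lesssim a/t=L/a .
\]

Let $\eta^{(1)},\dots,\eta^{(N)}$ be independent copies of $\eta$, independent of the $g_j$, and set $\xi=N^{-1/2}\sum_{j\le N}g_j\eta^{(j)}$. This vector is isotropic. Conditioning on the $\eta^{(j)}$ and using \eqref{eq:logtype}, we obtain $\E\norm{u\xi}\lesssim a\log(eN)$.

Rosenthal's inequality \cite{Ros} states that independent centered variables $Z_j$ satisfy
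\[
\E\Big|\sum_jZ_j\Big|^q\le c_q\Big(\sum_j\E Z_j^2\Big)^{q/2}+c_q\sum_j\E|Z_j|^q .
\]
Applied to each coordinate with $\lambda_i>0$, it gives
\[
\sum_i\lambda_i\E|\xi_i|^q\lesssim1+N^{1-q/2}\,\E\norm{J\eta}_q^q\lesssim1+N^{1-q/2}(L/a)^q .
\]
Taking $N=\lceil(L/a)^{2q/(q-2)}\rceil$ completes the proof.
\end{proof}

Let $\Delta_\eps$ be the diagonal matrix with entries $\eps_i$. The identity $u\Delta_\eps u^*=\E_g\,ug\otimes u\Delta_\eps g$ gives the trivial bound $\g(u\Delta_\eps u^*)\le\ell(u)^2$. The second lemma saves a power over this bound.

\begin{lemma}\label{lem:saving}
Let $\delta=\frac{q-2}{2(q+1)}$. If $u:\ell_2^n\to E$ satisfies $\g(uu^*)\le1$ and $\ell(u)=L\ge1$, then
\[
\E_\eps\,\g(u\Delta_\eps u^*)\lesssim L^{2-\delta}.
\]
\end{lemma}

\begin{proof}
Define $\Theta:\ell_\infty^n\to L_2(X)$ by $\Theta y=u\Delta_\eps y=\sum_i\eps_iy_i\,ue_i$. By convexity and the comparison of Rademacher with Gaussian sums, $\norm\Theta\le2L$. The space $L_2(X)$ has cotype $q+\frac12$. So Theorem \ref{thm:Pietsch}, with $r=q+1$, gives a probability vector $\mu$ such that
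\begin{equation}\label{eq:mu}
\norm{\Theta y}\lesssim L\Big(\sum_i\mu_i|y_i|^r\Big)^{1/r}.
\end{equation}

Let $\xi$ be given by Lemma \ref{lem:flat} with $a=1$ and $\lambda=\mu$, and take it independent of $\eps$. Split $\xi=\xi'+\xi''$, where $\xi_i'=\xi_i\mathbf 1_{\{|\xi_i|\le\sqrt L\}}$. Since $\xi$ is isotropic,
\[
u\Delta_\eps u^*=A'_\eps+A''_\eps,\qquad A'_\eps=\E_\xi\,u\xi\otimes u\Delta_\eps\xi',\qquad A''_\eps=\E_\xi\,u\xi\otimes u\Delta_\eps\xi'' .
\]
For the bounded part,
\[
\E_\eps\g(A'_\eps)\le\E_\xi\big(\norm{u\xi}\,\norm{\Theta\xi'}\big)\lesssim L^{3/2}\log(eL).
\]

For the tail, let $\sigma_i^2=\E(\xi_i'')^2\le1$. Then
\[
\sum_i\mu_i\sigma_i^r\le\sum_i\mu_i\sigma_i^2\le L^{-(q-2)/2}\sum_i\mu_i\E|\xi_i|^q\lesssim L^{-(q-2)/2}.
\]
The operator $A''_\eps$ depends only on the second moments of $(\xi,\xi'')$. We may therefore replace this pair by a centered Gaussian pair $(\zeta,\zeta'')$ with the same second moments. The vector $\zeta$ is standard Gaussian, and $\E|\zeta_i''|^r\lesssim\sigma_i^r$. By the Cauchy--Schwarz inequality and \eqref{eq:mu},
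\[
\E_\eps\g(A''_\eps)\le(\E\norm{u\zeta}^2)^{1/2}(\E\norm{\Theta\zeta''}^2)^{1/2}\lesssim L^2\Big(\sum_i\mu_i\sigma_i^r\Big)^{1/r}\lesssim L^{2-\delta}.
\]
Since $\delta<1/2$, the two estimates prove the lemma.
\end{proof}

The third lemma bounds the norm from below on a random coordinate subspace. The contraction principle is used in the same way by Talagrand \cite{Tal}, and related estimates on coordinate subspaces appear in \cite{GM}.

\begin{lemma}\label{lem:select}
Let $v=(v_1,\dots,v_n):E\to\ell_2^n$ satisfy $\ell^*(v)\le1$. There is a function $\beta(\eps)\ge0$ with $\E\beta\lesssim1$ such that
\[
\sum_i|v_i(x)|\le\beta(\eps)\norm x
\]
for every $x\in E$ satisfying $v_i(x)=0$ for all $i$ with $\eps_i=-1$.
\end{lemma}

\begin{proof}
The function $\beta(\eps)=\sup_{x\in B_E}\sum_i\eps_i|v_i(x)|$ satisfies the displayed inequality. The contraction principle \cite[Theorem 4.12]{LeT} says that applying a $1$-Lipschitz map vanishing at $0$ to each coordinate of a Rademacher process at most doubles the expected supremum of its absolute value. We apply it to $s\mapsto|s|$ and use Theorem \ref{thm:K}:
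\[
\E\beta\le2\,\E\Big\|\sum_i\eps_iv_i\Big\|_{E^*}\le4\,\ell(v^*)\le4K(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:measure}, (A) and (B) are equivalent. By Proposition \ref{prop:type2}, (D) implies (A) and (C). A finite-codimensional subspace has the same types and cotypes as $X$. So by Lemma \ref{lem:local}, it remains to prove that (C) implies (D).

Assume (C). Let $u:\ell_2^n\to X$ satisfy $\sum_i\norm{ue_i}^2\le1$, and let $E$ be its range, so that $\g(uu^*)\le1$. We must bound $L=\ell(u)$ by a constant depending only on $X$, and we may assume $L\ge1$.

Choose $v:E\to\ell_2^n$ with $\ell^*(v)=1$ and $\tr(vu)=L$. Composing $u$ on the right and $v$ on the left with orthogonal matrices does not change $uu^*$, $\ell(u)$, or $\ell^*(v)$. By the singular value decomposition, we may thus assume that $vu$ is diagonal with nonnegative entries. This operation does not decrease the trace, and the trace cannot exceed $\ell(u)\ell^*(v)=L$. Hence
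\begin{equation}\label{eq:diag}
v_i(uy)=L\lambda_iy_i\quad\text{for all }y\in\R^n,
\end{equation}
where $\lambda$ is a probability vector.

Let $\sigma=\{i:\eps_i=1\}$. By symmetry, $\lambda(\sigma):=\sum_{i\in\sigma}\lambda_i\ge1/2$ with probability at least $1/2$. Each of $\beta(\eps)$ and $\g(u\Delta_\eps u^*)$ exceeds five times its mean with probability at most $1/5$. By Lemmas \ref{lem:saving} and \ref{lem:select}, we can therefore fix $\eps$ with
\[
\lambda(\sigma)\ge\tfrac12,\qquad\beta(\eps)\lesssim1,\qquad\g(u\Delta_\eps u^*)\lesssim L^{2-\delta}.
\]
Let $u_\sigma$ be the restriction of $u$ to $\R^\sigma$. Then $\ell(u_\sigma)\le L$ and $u_\sigma u_\sigma^*=\frac12(uu^*+u\Delta_\eps u^*)$. So
\[
\g(u_\sigma u_\sigma^*)\le a^2,\qquad a:=c_1L^{1-\delta/2},
\]
where $c_1\ge1$ depends only on $X$. If $a>L$, then $L<c_1^{2/\delta}$ and we are done.

Otherwise, apply Lemma \ref{lem:flat} to $u_\sigma$ with the weights $\lambda_i'=\lambda_i/\lambda(\sigma)$, $i\in\sigma$. We obtain a random vector $\xi$ in $\R^\sigma$ with
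\[
\E\norm{u\xi}\lesssim L^{1-\delta/2}\log(eL),\qquad\sum_{i\in\sigma}\lambda_i'\E\xi_i^2=1,\qquad\sum_{i\in\sigma}\lambda_i'\E|\xi_i|^q\lesssim1 .
\]
Since $q>2$, the last two relations and H\"older's inequality give $\sum_{i\in\sigma}\lambda_i'\E|\xi_i|\gtrsim1$. By \eqref{eq:diag}, $v_i(u\xi)=0$ for $i\notin\sigma$, so Lemma \ref{lem:select} applies to $x=u\xi$. Therefore
\[
L\lesssim L\sum_{i\in\sigma}\lambda_i\E|\xi_i|=\E\sum_i|v_i(u\xi)|\le\beta(\eps)\,\E\norm{u\xi}\lesssim L^{1-\delta/2}\log(eL).
\]
This forces $L\lesssim1$.
\end{proof}

\begin{corollary}\label{cor:examples}
The following hold.
\begin{enumerate}[(A)]
\item Let $2<q<\infty$. A Banach space $X$ has type $2$ if and only if $\Gamma(X\oplus\ell_q)=\Gamma_+(X\oplus\ell_q)$.
\item Let $1\le p,q<\infty$. The modulation space $M^{p,q}(\R^d)$ satisfies $\Gamma=\Gamma_+$ if and only if $p,q\ge2$. The space $L_p[0,1]$ and the Schatten class $S_p$ do so if and only if $p\ge2$.
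\end{enumerate}
\end{corollary}

\begin{proof}
The space $X\oplus\ell_q$ is never near-Hilbert, which gives (A). For (B), recall that $M^{p,q}$ is isomorphic to $\ell_q(\ell_p)$ \cite[Chapter 12]{Gro}. None of the listed spaces is near-Hilbert unless it is Hilbertian, and they have type $2$ exactly in the stated ranges.
\end{proof}

\subsection{Sharpness of the hypothesis}

\begin{theorem}\label{thm:example}
Let $\alpha_m\in(0,1/4]$ with $\alpha_m\to0$. There is a reflexive space $X$ without type $2$ such that $\Gamma(X)=\Gamma_+(X)$ and $d_m(X)\ge m^{\alpha_m}$ for all $m$.
\end{theorem}

We start from the $2$-convexified Tsirelson space $T^{(2)}$ and its standard properties; see \cite{FJ,Joh,CS} and \cite[Chapter 13]{PisierBook}. It is reflexive, has an unconditional basis, and contains no copy of $\ell_2$. There is a constant $D$ such that, for every $N$, all subspaces of dimension at most $N$ supported far enough along the basis are $D$-Euclidean. After enlarging $D$, the same holds in the dual, because an $N$-dimensional subspace is $2$-normed by $5^N$ vectors. Finally, $T^{(2)}$ is $2$-convex and has finite concavity. By \cite[Theorem 1.f.1]{LiT79}, it has an equivalent norm satisfying, for some constant $S$,
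\begin{equation}\label{eq:smooth}
\norm{y+z}^2+\norm{y-z}^2\le2\norm y^2+S\norm z^2 .
\end{equation}

Let $N:\mathbb N\to\mathbb N$ be any function. Passing to a subsequence of the basis, as Johnson does in \cite{Joh}, we obtain a reflexive space $Y$ with a basis and with the following properties.
\begin{enumerate}[(Y1)]
\item $Y$ satisfies \eqref{eq:smooth}, so it has type $2$. It is not isomorphic to a Hilbert space.
\item In both $Y$ and $Y^*$, every subspace of dimension at most $N(n)$ on which the first $n$ coordinates vanish is $D$-Euclidean.
\end{enumerate}
The dual $Y^*$ does not have type $2$. Otherwise $Y$ would have cotype $2$, and so would be Hilbertian by Kwapie\'n's theorem.

\begin{lemma}\label{lem:approx}
Let $n_0=1$ and $n_r=(3\cdot2^r)^{4n_{r-1}}$, and suppose that $N(n_r)\ge2n_{r+1}$ for all $r$. Then every $2$-summing $T:Y\to\ell_2$ satisfies $\sum_ka_k(T)^2\lesssim\pi_2(T)^2$, with a constant depending only on $Y$.
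\end{lemma}

\begin{proof}
We construct subspaces $V_r\subset Y_r\subset Y$, for $r\ge0$, with $\dim V_r\le2n_{r+1}$ and $\operatorname{codim}Y_r\le2n_r$.

Let $W_r=\sum_{i\le r-2}V_i$, so that $W_0=W_1=0$ and $\dim W_r\le4n_{r-1}$ for $r\ge2$. The unit sphere of $W_r$ has a $2^{-r}$-net with at most $n_r$ points. Choose a norming functional for each of these points. Let $Y_r$ be the common kernel of these functionals and of the first $n_r$ coordinates.

If $y_0$ is a multiple of a net point and $z\in Y_r$, then $\norm{y_0-z}\ge\norm{y_0}$. So \eqref{eq:smooth} gives $\norm{y_0+z}^2\le\norm{y_0}^2+S\norm z^2$. By approximation,
\begin{equation}\label{eq:orth}
\norm{y+z}^2\le(1+2^{-r})^2\big(\norm y^2+S\norm z^2\big)\quad\text{for }y\in W_r,\ z\in Y_r .
\end{equation}

Let $T_r=T|_{Y_r}$. For those $l\le2n_{r+1}$ with $a_l(T_r)>0$, choose $y_l\in B_{Y_r}$ successively with
\[
\dist(Ty_l,\spn\{Ty_i:i<l\})\ge a_l(T_r)/2,
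\]
and let $V_r$ be their span. By (Y2), $V_r$ carries a Euclidean norm with $|y|_r\le\norm y\le D|y|_r$. The Gram--Schmidt process turns $(y_l)$ into an orthonormal basis $(b_{r,l})_l$ for this norm. Since $|y_l|_r\le1$, we have $|Tb_{r,l}|\ge a_l(T_r)/2$.

Iterating \eqref{eq:orth} separately over even and odd $r$ shows that $\norm{\sum_rz_r}^2\lesssim\sum_r\norm{z_r}^2$ for $z_r\in V_r$. Hence $\norm{\sum c_{r,l}b_{r,l}}^2\lesssim\sum c_{r,l}^2$ for all scalars $c_{r,l}$. Thus $(b_{r,l})$ is weakly $2$-summable, and
\begin{equation}\label{eq:blocks}
\sum_r\sum_{l\le2n_{r+1}}a_l(T_r)^2\lesssim\pi_2(T)^2 .
\end{equation}

Maurey's theorem \cite{Maurey} says that a Hilbert-valued operator on a subspace of $Y$ extends to $Y$ with its norm multiplied by at most $T_2(Y)$. Let $R:Y_r\to\ell_2$ have rank less than $l$, and let $T'$ be such an extension of $T_r-R$. Then $T-T'$ has rank less than $l+2n_r$. Therefore $a_{l+2n_r}(T)\le T_2(Y)\,a_l(T_r)$. Every $k>2$ has the form $l+2n_r$ with $1\le l\le2n_{r+1}$, and $a_2(T)\le a_1(T)\le\pi_2(T)$. So the lemma follows from \eqref{eq:blocks}.
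\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Define $q_m\in(2,4]$ by $\frac12-\frac1{q_m}=\alpha_m$, and let $Z=(\bigoplus_m\ell_{q_m}^m)_2$, with its coordinates in the natural order. This space is reflexive, has type $2$, and satisfies $d_m(Z)\ge m^{\alpha_m}$. Choose integers $0=j_0<j_1<\cdots$ such that, for $r\ge1$,
\begin{equation}\label{eq:jr}
(6\cdot2^{j_{r-1}})^{\alpha_m}\le2\quad\text{whenever }m^2>2^{j_r}.
\end{equation}
Choose $N$ satisfying the hypothesis of Lemma \ref{lem:approx} and also $N(2^{j_r})\ge6\cdot2^{j_{r+1}}$ for all $r$. Take the corresponding $Y$, and set $X=Y^*\oplus_2Z$. It remains to show that $\Gamma(X)=\Gamma_+(X)$.

Let $A\in\Gamma(X)$. Write $A=uu^*$ as in Lemma \ref{lem:basic}(C), and let $u':\ell_2\to Y^*$ and $u'':\ell_2\to Z$ be the components of $u$. Lemma \ref{lem:approx}, applied to the adjoint of $u'$, gives $\sum_ka_k(u')^2<\infty$. Since $Z$ has type $2$, we also have $\ell(u'')<\infty$.

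For each $j\ge1$, there is a subspace of $\ell_2$ of codimension at most $3\cdot2^j$ on which $u'$ has norm at most $2a_{2^j}(u')$ and the first $2^j$ coordinates of $u'$ and of $u''$ vanish. Let $F_j$ be the intersection of the first $j$ of these subspaces, with $F_0=\ell_2$. Then $\operatorname{codim}F_j\le6\cdot2^j$, and $u$ vanishes on $\bigcap_jF_j$. Put $H_r=F_{j_r}\ominus F_{j_{r+1}}$. Then $A=\sum_ruP_{H_r}u^*$, so Proposition \ref{prop:measure} gives
\begin{equation}\label{eq:two}
\gp(A)\le\sum_r\ell(u'|_{H_r})^2+\sum_r\ell(u''|_{H_r})^2 .
\end{equation}

For $r\ge1$, the space $u'H_r$ is $D$-Euclidean by (Y2). Using an orthonormal basis of $H_r$ adapted to the $F_j$, we get
\[
\sum_{r\ge1}\ell(u'|_{H_r})^2\le D^2\sum_{j\ge1}(6\cdot2^{j+1})\,4a_{2^j}(u')^2<\infty .
\]
Since $H_0$ is finite-dimensional, the first sum in \eqref{eq:two} is finite.

For the second sum, let $u_m$ be a nonzero component of $u''$, with values in $\ell_{q_m}^m$. Its coordinates are among the first $m^2$ coordinates of $Z$. So there is a largest $\rho$ with $u_m|_{H_\rho}\ne0$. If $\rho\ge2$, then $m^2>2^{j_\rho}$, and $H_0\oplus\dots\oplus H_{\rho-2}$ has dimension at most $6\cdot2^{j_{\rho-1}}$. By Lewis's theorem \cite{Lew}, every $k$-dimensional subspace of $\ell_{q_m}^m$ is $k^{\alpha_m}$-Euclidean. In view of \eqref{eq:jr}, the image of $H_0\oplus\dots\oplus H_{\rho-2}$ under $u_m$ is therefore $2$-Euclidean.

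For Hilbert-valued operators, $\ell(\cdot)^2$ is additive over orthogonal subspaces. Hence $\sum_{r\le\rho-2}\ell(u_m|_{H_r})^2\le4\ell(u_m)^2$. At most two further terms are nonzero, and each is at most $\ell(u_m)^2$. Summing over $m$, we obtain
\[
\sum_r\ell(u''|_{H_r})^2\le6\sum_m\ell(u_m)^2=6\,\ell(u'')^2<\infty .\qedhere
\]
\end{proof}

Two remarks close the paper.

\begin{remark}
Let $X$ be as in Theorem \ref{thm:example}. Both $X$ and $\ell_4$ satisfy $\Gamma=\Gamma_+$, and so $X\oplus\ell_4$ has weak type $2$. By Corollary \ref{cor:examples}(A), however, $\Gamma(X\oplus\ell_4)\ne\Gamma_+(X\oplus\ell_4)$. Thus the property in Problem \ref{prob:1} is not preserved by direct sums, and it lies strictly between type $2$ and weak type $2$.
\end{remark}

\begin{remark}
Among near-Hilbert spaces, we have only the sufficient condition of type $2$ and the necessary condition of weak type $2$. We do not know a geometric characterization of $\Gamma(X)=\Gamma_+(X)$ within this class.
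\end{remark}

\end{document}
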